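\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Modular forms of rank four]{A short proof of the structure theorem for vector-valued modular forms of rank four and level one}
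\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franc and Mason showed that the module of modular forms for an irreducible representation of the modular group of rank four has one of two shapes, and that a parity condition on the exponents decides between them. We give a short proof of this theorem, for all such representations and all choices of exponents, that uses no classification of representations, no cohomology and no dimension formula. The same argument yields the differential equations for a free basis and a recursion for its Fourier coefficients. We end with tensor products, symmetric cubes and induced representations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

This paper concerns the module $M(\rho,L)$ of holomorphic modular forms attached to an irreducible four-dimensional representation $\rho$ of $\Gamma=\SL_2(\ZZ)$ and an exponent matrix $L$. The module is free of rank four over $\CC[E_4,E_6]$, and the main theorem of Franc and Mason \cite[Theorem 16]{FM} gives the weights of a basis. They are either $k,k+2,k+4,k+6$ with $k=3\Tr(L)-3$, or $k,k+2,k+2,k+4$ with $k=3\Tr(L)-2$, and the parity of $\rho$ decides which. The constructions of \cite{FM} rest on this theorem. The proof given there reads the traces of elliptic elements from the classification of Tuba and Wenzl \cite{TW}, inserts them in the Riemann--Roch formula for the modular orbifold \cite{CF}, disposes of $H^1$ by a Wronskian bound and Serre duality \cite{FMstructure}, and sums the resulting Hilbert series.

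We do two things:
\begin{enumerate}
\item[(a)] in Sections \ref{s:vvmfs} and \ref{s:rank4} we prove the theorem, for every irreducible $\rho$ of rank four and every $L$, without any of these steps;
\item[(b)] in Sections \ref{s:cyclic}, \ref{s:noncyclic} and \ref{s:constructions} we recover the recursive construction of a free basis, and the description of the forms that come from rank two.
\end{enumerate}

The idea for (a) is to find a form $F$ of minimal weight such that $F$ and its modular derivatives $DF$ and $D^2F$ are three of the four generators. The last generator must then occur in $D^3F$, and this quickly leaves two possibilities for its weight. To find $k$, we write $L$ in the basis formed by the constant terms of the generators and take the trace. The only result on vector-valued forms that we quote for (a) is the existence of a free basis, which the statement of the theorem presupposes and which says nothing about the weights. A proof of that too is recalled in the appendix.

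The closest earlier arguments are those of Marks \cite{Marks} and of Li, Wang and Zhang \cite{LWZ}. Like ours, they play freeness against the modular derivative and the absence of scalar forms of weight two. Marks found the two shapes in rank four, for unitarizable $\rho(T)$ and the standard cusp condition, by going through the possible multiplicities of the weights. His explicit determination of the shape imposes a further restriction on $\rho$ and uses \cite{TW}. Li, Wang and Zhang assume that $\rho(T)$ has finite order. They prove by a determinant argument that the weights sum to $12\Tr(L)$, and they treat ranks up to three, along with some further cases needed for Jacobi forms. Gannon \cite{Gannon} obtained the weights in ranks below six for diagonal $\rho(T)$. The paper \cite{FMstructure} lists them for canonical exponents using \cite{TW} and Euler characteristics, and it also uses $D$ to restrict the multiplicities in every rank.

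Thus the conclusions of our two lemmas are known, and they are credited where they occur. What we add is the argument of Section \ref{s:rank4}, which needs no enumeration of multiplicities, and the use of a trace in place of a determinant. Neither depends on the order, the eigenvalues or the Jordan form of $\rho(T)$.

\section{Vector-valued modular forms}
\label{s:vvmfs}

Throughout, $\rho\colon\Gamma\to\GL_d(\CC)$ is irreducible, so that $\rho(-I)=(-1)^e$ with $e\in\{0,1\}$. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A \emph{choice of exponents} for $\rho$ is any matrix $L$ with $e^{2\pi iL}=\rho(T)$. For $\tau$ in the upper half plane $\uhp$ we write $q=e^{2\pi i\tau}$ and $q^L=e^{2\pi iL\tau}$.

\begin{dfn}
For $k\in\ZZ$, the space $M_k(\rho,L)$ consists of the holomorphic maps $F\colon\uhp\to\CC^d$ such that
\[
F(\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^k\rho(\gamma)F(\tau)\qquad\text{for all }\gamma=(\gamma_{ij})\in\Gamma,
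\]
and such that the periodic function $q^{-L}F$ is holomorphic at $q=0$. Its value there is the \emph{constant term} $\ct(F)\in\CC^d$.
\end{dfn}

We abbreviate $N_k=M_k(\rho,L)$ and $N=M(\rho,L)=\bigoplus_kN_k$. Taking $\gamma=-I$ shows that
\begin{equation}
\label{eq:parity}
N_k\neq0\quad\Longrightarrow\quad k\equiv e\pmod 2.
\end{equation}

The space $N$ is a graded module over the ring $M(1)=\CC[E_4,E_6]$ of scalar forms. This ring is zero in weight $2$, and in each even weight $w\geq4$ it contains the Eisenstein series $E_w$ with constant term $1$. The form $\Delta=\eta^{24}$ has no zero on $\uhp$ and a simple zero at $q=0$, so any $F\in N_k$ with $\ct(F)=0$ lies in $\Delta N$.

The modular derivative
\[
DF=\frac1{2\pi i}\frac{dF}{d\tau}-\frac k{12}E_2F\qquad(F\in N_k)
\]
maps $N_k$ to $N_{k+2}$ and obeys the Leibniz rule. Differentiating $F=q^L(\ct(F)+O(q))$ gives
\begin{equation}
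\label{eq:ct}
\ct(DF)=\left(L-\tfrac k{12}\right)\ct(F).
\end{equation}

The free-module theorem, due in increasing generality to \cite{MM}, \cite{Gannon} and \cite[Theorem 5.5 and Remark 5.6]{CF}, is the following statement.

\begin{thm}
\label{t:free}
The $M(1)$-module $N$ has a basis of $d$ homogeneous forms.
\end{thm}

Put $\overline N=N/(E_4N+E_6N)$, a graded vector space of dimension $d$. Every homogeneous basis of $N$ maps to a basis of $\overline N$, so its weights depend only on $(\rho,L)$. Conversely, homogeneous forms that lift a basis of $\overline N$ are a basis of $N$: they generate by induction on the weight, and $d$ generators of a free module of rank $d$ are independent. If $k$ is the minimal weight in $N$, then
\begin{equation}
\label{eq:low}
\overline N_k=N_k,\qquad \overline N_{k+2}=N_{k+2},\qquad \overline N_{k+4}=N_{k+4}/E_4N_k.
\end{equation}

Our first lemma is standard; see \cite{Mason} or \cite[Section 3]{FMstructure}.

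\begin{lem}
\label{l:order}
If $F\in N_k$ is nonzero and $1\leq r<d$, then $D^rF$ is not in the $M(1)$-span of $F,\ldots,D^{r-1}F$.
\end{lem}
\begin{proof}
The values of $F$ span a nonzero $\Gamma$-stable subspace of $\CC^d$, hence all of $\CC^d$. So the $d$ coordinates of $F$ are linearly independent, and they cannot all solve one monic linear differential equation of order $r<d$ on $\uhp$.
\end{proof}

The weight sum in the next lemma is found in \cite{Gannon} and \cite{CF}. Division by $\Delta$ is used in the same way in the proof of \cite[Theorem A]{LWZ}.

\begin{lem}
\label{l:trace}
Let $F_1,\ldots,F_d$ be a basis of $N$ with weights $k_1,\ldots,k_d$. Then the vectors $\ct(F_j)$ are a basis of $\CC^d$, and $\sum_jk_j=12\Tr(L)$.
\end{lem}
\begin{proof}
Suppose that $\sum_j\lambda_j\ct(F_j)=0$, and put $w=4+\max_j k_j$. The $k_j$ have the same parity, so we can form $\sum_j\lambda_jE_{w-k_j}F_j\in N_w$. This has constant term zero and so lies in $\Delta N$. As the $F_j$ are a basis, $\Delta$ divides each $\lambda_jE_{w-k_j}$, whence $\lambda_j=0$. This proves the first claim.

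Now write $DF_j=\sum_ia_{ij}F_i$ with $a_{ij}\in M(1)$ of weight $k_j+2-k_i$. By \eqref{eq:ct},
\[
L\ct(F_j)=\tfrac{k_j}{12}\ct(F_j)+\sum_i\ct(a_{ij})\ct(F_i).
\]
Each $a_{jj}$ has weight $2$ and so vanishes. The diagonal entries of $L$ in the basis $\ct(F_j)$ are therefore the numbers $k_j/12$.
\end{proof}

\section{Modular forms of rank four}
\label{s:rank4}

\begin{thm}[Franc--Mason]
\label{t:weights}
Let $\rho$ be an irreducible representation of $\Gamma$ of rank $4$ with $\rho(-I)=(-1)^e$, let $L$ be any choice of exponents, and let $k_1\leq k_2\leq k_3\leq k_4$ be the weights of a free basis of $M(\rho,L)$. Then $3\Tr(L)$ is an integer, and the weights are as follows.
\begin{enumerate}
\item \emph{Cyclic case}: if $3\Tr(L)\not\equiv e\pmod2$, then $k_1=3\Tr(L)-3$ and
\[
(k_1,k_2,k_3,k_4)=(k_1,k_1+2,k_1+4,k_1+6).
\]
\item \emph{Noncyclic case}: if $3\Tr(L)\equiv e\pmod2$, then $k_1=3\Tr(L)-2$ and
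\[
(k_1,k_2,k_3,k_4)=(k_1,k_1+2,k_1+2,k_1+4).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $k=k_1$. There is a form $F\in N_k$ with $D^2F\notin E_4N_k$. Otherwise $E_4^{-1}D^2$ would be an endomorphism of the nonzero finite-dimensional space $N_k$, and an eigenvector would satisfy $D^2F=\lambda E_4F$, contrary to Lemma \ref{l:order}. By \eqref{eq:low}, the forms $F$, $DF$ and $D^2F$ have nonzero images in three different weights of $\overline N$. Hence $N$ has a basis
\[
F,\quad DF,\quad D^2F,\quad G,
\]
where $G$ has some weight $\ell\geq k$.

By Lemma \ref{l:order}, the coefficient of $G$ in $D^3F$ is nonzero. It is a scalar form of weight $k+6-\ell\leq6$, so this weight is $0$, $4$ or $6$, and $\ell$ is $k+6$, $k+2$ or $k$. If $\ell=k$, then $D$ maps the plane $N_k$ to the line $N_{k+2}$ and so kills a nonzero form, again contrary to Lemma \ref{l:order}.

Lemma \ref{l:trace} gives $12\Tr(L)=3k+6+\ell$. Therefore either
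\[
\ell=k+6\ \text{ and }\ 3\Tr(L)=k+3,\qquad\text{or}\qquad \ell=k+2\ \text{ and }\ 3\Tr(L)=k+2.
\]
Since $k\equiv e\pmod2$ by \eqref{eq:parity}, the first alternative is case (1) and the second is case (2).
\end{proof}

The proof of the main theorem is now complete, and the remaining sections are applications. In the next two we keep $F$, $G$ and $k$ as above, we put $X=L-\frac k{12}$ and $v=\ct(F)$, and we write
\[
\det(x-X)=x^4-\sigma_1x^3+\sigma_2x^2-\sigma_3x+\sigma_4.
\]
The equations and constants obtained are those of \cite[Sections 5 and 6]{FM}. Lemma \ref{l:trace} lets us find them without passing to the $j$-line.

\section{The cyclic case}
\label{s:cyclic}

Here the coefficient of $G$ in $D^3F$ is a nonzero constant, so $F,DF,D^2F,D^3F$ is a basis of $N$. Expanding $D^4F$ in this basis gives scalars $a,b,c$ with
\begin{equation}
\label{eq:cyclic}
D^4F+aE_4D^2F+bE_6DF+cE_4^2F=0.
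\end{equation}
By Lemma \ref{l:trace} and \eqref{eq:ct}, $v$ is a cyclic vector for $X$. The constant term of \eqref{eq:cyclic} gives a monic quartic in $X$ that kills $v$, and this must be the characteristic polynomial:
\[
\det(x-X)=x(x-\tfrac16)(x-\tfrac13)(x-\tfrac12)+ax(x-\tfrac16)+bx+c.
\]
Comparing coefficients,
\[
a=\sigma_2-\tfrac{11}{36},\qquad b=-\sigma_3+\tfrac16a+\tfrac1{36},\qquad c=\sigma_4.
\]

\section{The noncyclic case}
\label{s:noncyclic}

Here $G$ has weight $k+2$, and we normalize the basis as in \cite[Lemma 19]{FM}. The form $DG$ is a linear combination of $D^2F$ and $E_4F$. Subtracting a multiple of $DF$ from $G$ removes the first term. The second is then nonzero by Lemma \ref{l:order}, so we may rescale to get $DG=E_4F$.

Next, $D^3F$ is a linear combination of $E_6F$, $E_4DF$ and $E_4G$, with a nonzero coefficient $c$ on the last. Since $DE_4=-\frac13E_6$, there is a scalar $a$ such that the derivative of $H=D^2F-aE_4F$ has no term $E_6F$. Thus $F,DF,G,H$ is a basis of $N$, and for some scalar $b$,
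\begin{equation}
\label{eq:noncyclic}
D^2F=aE_4F+H,\qquad DH=bE_4DF+cE_4G,\qquad DG=E_4F.
\end{equation}
Taking constant terms gives $\ct(DF)=Xv$ and
\[
\ct(H)=\bigl(X(X-\tfrac16)-a\bigr)v,\quad c\ct(G)=(X-\tfrac13)\ct(H)-bXv,\quad (X-\tfrac16)\ct(G)=v.
\]
As $c\neq0$, Lemma \ref{l:trace} shows that $v$ is again a cyclic vector for $X$. Hence
\[
\det(x-X)=(x-\tfrac16)\Bigl((x-\tfrac13)\bigl(x(x-\tfrac16)-a\bigr)-bx\Bigr)-c,
\]
and comparing coefficients,
\[
a=-3\sigma_3+\tfrac12\sigma_2-\tfrac1{24},\qquad b=3\sigma_3-\tfrac32\sigma_2+\tfrac{13}{72},\qquad c=-\sigma_4-\tfrac1{18}a.
\]

We can now compute the basis in both cases, by a matrix recursion of the kind used in \cite{BG} and \cite{Gannon}. Let $\cF$ be the matrix whose columns are the basis forms, in the order listed. Equation \eqref{eq:cyclic} or \eqref{eq:noncyclic} reads $D\cF=\cF A$, where $A$ is a matrix over $M(1)$ that is given explicitly by $e$ and the eigenvalues of $L$. Put
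\[
B=A+\tfrac1{12}E_2\diag(k_1,k_2,k_3,k_4)=\sum_{n\geq0}B_nq^n.
\]

\begin{prop}
\label{p:recursion}
After conjugating $(\rho,L)$, we have $L=B_0$ and $\cF=q^{B_0}\sum_{n\geq0}\Phi_nq^n$, where the matrices $\Phi_n$ are uniquely determined by $\Phi_0=I$ and
\[
n\Phi_n+B_0\Phi_n-\Phi_nB_0=\sum_{m=1}^n\Phi_{n-m}B_m\qquad(n\geq1).
\]
\end{prop}
\begin{proof}
Write $\cF=q^L\sum_n\Phi_nq^n$. By Lemma \ref{l:trace} we may choose coordinates on $\CC^4$ in which $\Phi_0=I$. The coefficients of the equation $q\,d\cF/dq=\cF B$ then give $L=B_0$ and the recursion.

For uniqueness it suffices that no two eigenvalues of $L$ differ by a nonzero integer. We have seen that every choice of exponents for $\rho$ has a cyclic vector. One such choice is a polynomial in $\rho(T)$, so $\rho(T)$ has a cyclic vector and its eigenspaces are lines. But eigenvalues of $L$ differing by a nonzero integer would give two independent vectors in one eigenspace of $\rho(T)$.
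\end{proof}

\section{Tensor products, symmetric cubes and induction}
\label{s:constructions}

Let $\alpha$ be irreducible of rank two with exponents $L_\alpha$, and let $F_\alpha$ be a nonzero form of minimal weight. By Lemma \ref{l:order} and \eqref{eq:low}, the forms $F_\alpha$ and $DF_\alpha$ are a basis. By Lemma \ref{l:trace}, the weight of $F_\alpha$ is then $6\Tr(L_\alpha)-1$. Closed formulas for $F_\alpha$ are collected in \cite[Section 3]{FM}. Let $\beta$, $L_\beta$, $F_\beta$ be a second such triple.

\begin{cor}
\label{c:constructions}
\begin{enumerate}
\item If $\rho=\alpha\otimes\beta$ is irreducible and $q^L=q^{L_\alpha}\otimes q^{L_\beta}$, then the noncyclic case holds, and $F_\alpha\otimes F_\beta$ has minimal weight in $M(\rho,L)$.
\item If $\rho=\Sym^3\alpha$ is irreducible and $q^L=\Sym^3(q^{L_\alpha})$, then the cyclic case holds, and $\Sym^3F_\alpha$ has minimal weight in $M(\rho,L)$.
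\end{enumerate}
\end{cor}
\begin{proof}
In each case the form is nonzero, and it lies in $M(\rho,L)$ by the choice of $L$. In (1) we have $\Tr(L)=2\Tr(L_\alpha)+2\Tr(L_\beta)$, so its weight is $3\Tr(L)-2$. In (2) we have $\Tr(L)=6\Tr(L_\alpha)$, so its weight is $3\Tr(L)-3$. Now apply \eqref{eq:parity} and Theorem \ref{t:weights}.
\end{proof}

The minimal weight space is a line, so Sections \ref{s:cyclic} and \ref{s:noncyclic} turn these forms into free bases. This gives Theorems 26 and 30 of \cite{FM}.

Finally, let $\Gamma^2\subseteq\Gamma$ be the subgroup of index two. It has genus zero, one cusp and two elliptic points, so it has a hauptmodul $Z$ taking the values $0$, $1$ and $\infty$ at these points. Let $\psi$ be an irreducible representation of $\Gamma^2$ of rank two. A form for $\Ind\psi$, with any exponents, is a pair of weakly holomorphic forms on $\Gamma^2$, one for $\psi$ and one for its conjugate. The next statement applies to both. It is the hypergeometric description of \cite[Theorem 41]{FM}, with logarithmic solutions of the hypergeometric equation allowed.

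\begin{prop}
Every nonzero weakly holomorphic form $F$ of weight $k$ for $\psi$ can be written as
\[
F=\eta^{2k}\Bigl(r_1(Z)\,Y+r_2(Z)\,\frac{dY}{dZ}\Bigr),\qquad Y=Z^s(1-Z)^t\begin{pmatrix}y_1(Z)\\y_2(Z)\end{pmatrix},
\]
where $r_1,r_2$ are rational functions, $s,t\in\CC$, and $y_1,y_2$ is a basis of solutions of a Gauss hypergeometric equation.
\end{prop}
\begin{proof}
As a function of $Z$, the vector $\eta^{-2k}F$ is multivalued and holomorphic on $\PP^1\setminus\{0,1,\infty\}$, with moderate growth at the three punctures. Its monodromy is a twist of $\psi$, and so is irreducible. By a theorem of Riemann (see \cite[Section 3]{BH}), every irreducible rank two representation of $\pi_1(\PP^1\setminus\{0,1,\infty\})$ is the monodromy of some $Y$ of the stated kind. The determinant of $(Y,dY/dZ)$ is a nonzero constant times powers of $Z$ and $1-Z$. So the entries of $(Y,dY/dZ)^{-1}\eta^{-2k}F$ are single-valued, holomorphic and of moderate growth, hence rational.
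\end{proof}

\appendix
\section{The free-module theorem}

For completeness we prove Theorem \ref{t:free}. Nothing here is new. The three steps follow \cite{Gannon}, \cite{Mason} and \cite{MM} respectively, the last in the form given in \cite{LWZ}.

\emph{The module $N$ is nonzero.} We use the classical existence theorem of Plemelj (see \cite{Deligne}): every finite-dimensional representation of the fundamental group of a finitely punctured sphere is the monodromy of an invertible multivalued holomorphic matrix function with moderate growth at the punctures. Let $\chi$ be the character of $\eta^2$. Then $\rho\otimes\chi^{-e}$ factors through $\PSL_2(\ZZ)$, which is a quotient of the fundamental group of the $j$-line punctured at $0$, $1728$ and $\infty$. Let $Y$ be a column of the corresponding matrix. Then $Y(j(\tau))$ is meromorphic on $\uhp$, with poles only at the zeros of $E_4E_6$, and it transforms in weight $0$ under $\rho\otimes\chi^{-e}$. For large $n$, the product $\eta^{2e}(E_4E_6\Delta)^nY(j(\tau))$ is a nonzero element of $N$.

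\emph{The weights are bounded below.} If $F\in N_k$ is nonzero, its coordinates are linearly independent, as in Lemma \ref{l:order}. So the Wronskian $W=\det(F,DF,\ldots,D^{d-1}F)$ is nonzero. Characters of $\Gamma$ have order dividing $12$, so $m=12\Tr(L)$ is an integer and $W^{12}/\Delta^m$ is a nonzero element of $M(1)$. Hence $d(k+d-1)\geq m$.

\emph{The module is free of rank $d$.} Choose homogeneous forms $F_i$ lifting a basis of $\overline N$. They generate $N$ by induction on the weight. Suppose that $\sum g_iF_i=0$ is a nontrivial homogeneous relation of least weight. Its image in $\overline N$ shows that $g_i=E_4u_i+E_6v_i$ for homogeneous $u_i,v_i\in M(1)$. Since $E_4$ and $E_6$ have no common zero and do not vanish at the cusp, the function
\[
E_6^{-1}\sum u_iF_i=-E_4^{-1}\sum v_iF_i
\]
lies in $N$. Write it as $\sum w_iF_i$. The relations $\sum(u_i-E_6w_i)F_i=0$ and $\sum(v_i+E_4w_i)F_i=0$ have smaller weight, so they are trivial. Thus every $g_i$ is zero, a contradiction, and the $F_i$ are a basis. The first paragraph of the proof of Lemma \ref{l:trace} applies to any finite subset of them and shows that there are at most $d$. There are at least $d$ because $W\neq0$. \qed

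\end{document}
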